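\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On the Periodicity of the Attractor of Piecewise Contracting Maps: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider maps of a compact metric space that contract distances inside each of finitely many disjoint open pieces. Catsigeras, Guiraud, Meyroneinc and Ugalde proved that the attractor of such a map is a finite union of periodic orbits whenever it avoids the boundaries of the pieces. We give a short proof of this theorem in its full generality. We choose $m$ points of the attractor as far apart as possible and compare them with their preimages, which shows at once that the attractor is finite. Periodicity follows because the attractor is contained in its image. No Markov partition and no fixed point theorem is needed, and the argument still works in the absence of a uniform contraction rate.
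\end{abstract}

\section{Introduction}

Piecewise contracting maps describe dissipative systems that switch between finitely many regimes, such as neural networks and switched servers. Their asymptotic dynamics can be complicated, but only if it accumulates on the boundaries of the contraction pieces. This is the content of a theorem of Catsigeras, Guiraud, Meyroneinc and Ugalde \cite[Theorem 3.1]{CGMU}: on any compact metric space, an attractor that avoids these boundaries consists of finitely many periodic orbits. Criteria of this kind are the usual way of proving that periodicity is typical.

Let us recall the proofs that are closest to our subject. In \cite[Lemma 3.2]{CB}, Catsigeras and Budelli treated maps of a finite dimensional ball whose pieces have disjoint images. The general statement was obtained in \cite{CGMU}, by studying the action of the map on the so-called atoms of a large generation. More recently, Jain and Liverani \cite[Section 3]{JL} recovered the result for compact subsets of Euclidean space, by showing that the map has a Markov partition. Gaiv\~ao and Pires \cite[Section 3]{GP} proved a version for bi-Lipschitz branches on spaces with connected balls, using strongly invariant collections of open sets. All four proofs follow one plan. They construct a finite family of sets, each contained in a piece and mapped into a member of the family. They then find the cycles of the induced finite dynamics, apply the Banach fixed point theorem along each cycle, and identify the asymptotic set with the resulting orbits.

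Our purpose is to show that none of these steps is necessary. We first prove that the attractor is finite, by an extremal argument involving a single application of the map. Periodicity is then automatic.

The paper is arranged as follows. Section \ref{SECDEF} contains the definitions. In Section \ref{SECPER} we state the theorem, discuss the idea of the proof and its origins, and give an extension to maps without a contraction rate. In Section \ref{SECMES} we observe that a similar comparison yields the theorem of \cite{CGMU} on the Lebesgue measure of the attractor. After some concluding remarks, the Appendix gives the complete proofs. They use no result of \cite{CGMU}.

\section{Definitions}\label{SECDEF}

We work in the setting of \cite{CGMU}.

\begin{definition}\label{DEFPC}
{\bf Piecewise contracting map.} A self-map $f$ of a compact metric space $(X,d)$ is \emph{piecewise contracting} if there are non-empty, pairwise disjoint open sets $X_1,\dots,X_N$ ($N\geq2$), called the \emph{pieces}, and a \emph{contraction rate} $\lambda\in(0,1)$, with the following properties.

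\noindent 1) The union of the pieces is dense in $X$. Its complement is denoted by $\Delta$.

\noindent 2) $d(f(x),f(y))\leq\lambda\,d(x,y)$ whenever $x$ and $y$ lie in the same piece.

\noindent 3) At least one forward orbit never meets $\Delta$.
\end{definition}

\noindent As the pieces are open, $f$ is continuous at every point of $X\setminus\Delta$.

\begin{definition}\label{DEFATT}
{\bf Attractor $\Lambda$.} For $A\subset X$ put $F_i(A):=\overline{f(A\cap X_i)}$. The sets $F_{i_n}\circ\dots\circ F_{i_1}(X)$ are the \emph{atoms of generation $n$}, and their union is denoted by $\Lambda_n$. The \emph{attractor} of $f$ is $\Lambda:=\bigcap_{n\geq1}\Lambda_n$.
\end{definition}

\noindent Images and closures commute with finite unions. Hence, with $\Lambda_0:=X$, the definition reads
\begin{equation}\label{REC}
\Lambda_{n+1}=\overline{f(\Lambda_n\setminus\Delta)}\qquad\forall\,n\geq0,
\end{equation}
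and we shall have no further use for the atoms in the proofs. By induction, the compact sets $\Lambda_n$ decrease, and $\Lambda_n$ contains the $n$-th point of any orbit that avoids $\Delta$. So $\Lambda$ is compact and non-empty.

\section{On the periodicity of the attractor}\label{SECPER}

\begin{theorem}[{\cite[Theorem 3.1]{CGMU}}]\label{MAIN}
The attractor $\Lambda$ of a piecewise contracting map is a finite union of periodic orbits, provided that $\Delta=\emptyset$ or $d(\Lambda,\Delta)\neq0$.
\end{theorem}

\noindent The proof is in Section \ref{PROOFMAIN}. Its idea is the following. Let $r$ be the largest number such that $m$ points of $\Lambda$ can be placed at mutual distances at least $r$. An optimal configuration has a preimage in $\Lambda$, and two points of this preimage must be within distance $r$. For large $m$ they are so close that they lie in the same piece. Hence $r\leq\lambda r$, and $\Lambda$ has fewer than $m$ points.

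Comparing an extremal finite configuration with its image or preimage is a classical device of metric geometry. It gives a standard proof of the theorem of Freudenthal and Hurewicz \cite{FH} that a non-expanding surjection of a compact metric space is an isometry (see \cite[Section 1.6]{BBI}), and we borrow it from there. The short proof by Coven and Keane \cite{CK} that only finite compact metric spaces carry positively expansive homeomorphisms is in a related spirit. Periodic points of local contractions go back to Edelstein \cite{E}; see \cite{CJ} for a survey, and \cite{G} for non-surjectivity results on ultrametric spaces. We claim no novelty for the principle that a local contraction cannot map an infinite compact space onto itself. Our contribution is the direct proof of Theorem \ref{MAIN} along these lines.

One advantage of working inside $\Lambda$ is that the transient part of the dynamics never has to be examined. Arguments based on atoms must take it into account, as the next example shows.

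\begin{example}
Let $X_1=[0,1]$, $X_2=[2,3]$, $X=X_1\cup X_2$ and $f(x)=x/4$, so that $\Delta=\emptyset$ and $\Lambda=\{0\}$. For every $n\geq1$, the interval $[2\cdot4^{-n},3\cdot4^{-n}]$ is an atom of generation $n$ without periodic points. Step 2) of the proof in the arXiv version of \cite{CGMU}, which places a periodic point in every atom of a certain generation, should therefore be restricted to the atoms lying on cycles of the induced finite dynamics. This is enough for that proof to go through.
\end{example}

Our proof does not need the pieces to be finite in number, disjoint, or of dense union. It does not need a contraction rate either. It thus gives the following statement, proved in Section \ref{PROOFWEAK}.

\begin{proposition}\label{WEAK}
Let $\mathcal U$ be any family of open subsets of a compact metric space $X$, with union $X\setminus\Delta$. Let $f:X\to X$ satisfy $d(f(x),f(y))<d(x,y)$ whenever $x\neq y$ lie in a common member of $\mathcal U$. Define $\Lambda_n$ by $\Lambda_0=X$ and \eqref{REC}, and suppose that $\Lambda:=\bigcap_n\Lambda_n$ does not meet $\Delta$. Then $\Lambda$ is a finite (possibly empty) union of periodic orbits.
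\end{proposition}

\section{On the measure of the attractor}\label{SECMES}

When $\Lambda$ meets $\Delta$, it is still covered by its images under the continuous extensions of the branches of $f$. Comparing volumes instead of distances, we recover a second result of \cite{CGMU}.

\begin{theorem}[{\cite[Theorem 5.1]{CGMU}}]\label{MEASURE}
Let $f$ be a piecewise contracting map of a compact set $X\subset\mathbb R^q$, for the Euclidean distance. If $\Delta$ has zero Lebesgue measure, then so does $\Lambda$.
\end{theorem}

\noindent The proof, given in Section \ref{PROOFMES}, replaces the recursive estimate of the measures of the sets $\Lambda_n$ in \cite{CGMU} by a single inequality for $\Lambda$.

\section{Concluding Remarks}

Theorem \ref{MAIN} rests on two properties of the attractor: it is contained in its image, and the map brings its nearby points closer together. The hypothesis on $\Delta$ serves only to ensure these two properties. Without it, the closest pair of preimages may lie on different sides of $\Delta$, and the conclusion fails in general: the examples of \cite{CGMU} include attractors that are countably infinite, Cantor sets or intervals.

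\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{MAIN}}\label{PROOFMAIN}

By hypothesis, the open pieces cover the compact set $\Lambda$.

\medskip
\noindent{\bf 1) $\Lambda\subset f(\Lambda)$.} Let $y\in\Lambda$. By \eqref{REC}, for each $n\geq1$ there is $x_n\in\Lambda_n\setminus\Delta$ with $d(f(x_n),y)<1/n$. A subsequence of $(x_n)$ converges to a point $x$, which belongs to $\Lambda$ because the sets $\Lambda_n$ are closed and decreasing. Thus $x$ lies in a piece, $f$ is continuous at $x$, and $f(x)=y$.

\medskip
\noindent{\bf 2) $\Lambda$ is finite.} By Lebesgue's number lemma, there is $\delta>0$ such that any two points of $\Lambda$ at distance less than $\delta$ lie in the same piece. Cover $\Lambda$ by finitely many sets of diameter less than $\delta$, say $m-1$ of them. On the compact set of all $m$-tuples of points of $\Lambda$ (repetitions allowed), the continuous function
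\[
(y_1,\dots,y_m)\longmapsto\min_{j\neq k}d(y_j,y_k)
\]
attains its maximum $r$, and $r<\delta$ by the pigeonhole principle. Take a maximizing tuple $(y_1,\dots,y_m)$ and use 1) to write $y_j=f(x_j)$ with $x_j\in\Lambda$. Since $r$ is the maximum, $d(x_j,x_k)\leq r<\delta$ for some $j\neq k$. These two points lie in the same piece, so
\begin{equation}\label{KEY}
r\leq d(y_j,y_k)\leq\lambda\,d(x_j,x_k)\leq\lambda r.
\end{equation}
Hence $r=0$, which means that $\Lambda$ does not contain $m$ distinct points.

\medskip
\noindent{\bf 3) Conclusion.} Since $\Lambda\subset f(\Lambda)$ and $\#f(\Lambda)\leq\#\Lambda<\infty$, the map $f$ permutes the finite set $\Lambda$. The cycles of this permutation are periodic orbits whose union is $\Lambda$. \qed

\subsection{Proof of Proposition \ref{WEAK}}\label{PROOFWEAK}

The sets $\Lambda_n$ are again compact and decreasing, and $f$ is continuous at every point of $X\setminus\Delta$. We may assume $\Lambda\neq\emptyset$. Repeat the proof above with the members of $\mathcal U$ as pieces. Only \eqref{KEY} changes. If $r>0$, then $y_j\neq y_k$, hence $x_j\neq x_k$, and we obtain the contradiction $r\leq d(y_j,y_k)<d(x_j,x_k)\leq r$. \qed

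\subsection{Proof of Theorem \ref{MEASURE}}\label{PROOFMES}

Let $f_i:\overline{X_i}\to X$ be the $\lambda$-Lipschitz extension of $f|_{X_i}$. Given $y\in\Lambda$, choose the points $x_n$ as in step 1) of Section \ref{PROOFMAIN}. Some subsequence stays in a single piece $X_i$ and converges to a point $x\in\Lambda\cap\overline{X_i}$, and then $f_i(x)=y$. Therefore $\Lambda\subset\bigcup_i f_i(\Lambda\cap\overline{X_i})$.

Let $\ell$ denote the Lebesgue measure. We use the standard fact that $\ell(g(E))\leq\lambda^q\ell(E)$ for every compact set $E\subset\mathbb R^q$ and every $\lambda$-Lipschitz map $g:E\to\mathbb R^q$ (see \cite[Chapter 2]{F}). The pieces are open and disjoint, so $\overline{X_i}\setminus X_i$ is contained in the null set $\Delta$, and
\[
\ell(\Lambda)\leq\lambda^q\sum_{i=1}^N\ell(\Lambda\cap\overline{X_i})=\lambda^q\sum_{i=1}^N\ell(\Lambda\cap X_i)\leq\lambda^q\,\ell(\Lambda).
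\]
As $\ell(\Lambda)$ is finite, it is zero. \qed

\begin{thebibliography}{99}

\bibitem{BBI} D.~Burago, Yu.~Burago and S.~Ivanov, \emph{A Course in Metric Geometry}, Grad. Stud. Math. 33, Amer. Math. Soc., 2001.

\bibitem{CB} E.~Catsigeras and R.~Budelli, \emph{Topological dynamics of generic piecewise continuous contractive maps in $n$ dimensions}, arXiv:1003.2674.

\bibitem{CGMU} E.~Catsigeras, P.~Guiraud, A.~Meyroneinc and E.~Ugalde, \emph{On the asymptotic properties of piecewise contracting maps}, Dyn. Syst. 31 (2016), 107--135. Statement numbers refer to arXiv:1108.1501.

\bibitem{CJ} K.~C.~Ciesielski and J.~Jasinski, \emph{Fixed point theorems for maps with local and pointwise contraction properties}, Canad. J. Math. 70 (2018), 538--594.

\bibitem{CK} E.~M.~Coven and M.~Keane, \emph{Every compact metric space that supports a positively expansive homeomorphism is finite}, IMS Lecture Notes Monogr. Ser. 48 (2006), 304--305.

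\bibitem{E} M.~Edelstein, \emph{On fixed and periodic points under contractive mappings}, J. London Math. Soc. 37 (1962), 74--79.

\bibitem{F} K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{FH} H.~Freudenthal and W.~Hurewicz, \emph{Dehnungen, Verk\"urzungen, Isometrien}, Fund. Math. 26 (1936), 120--122.

\bibitem{GP} J.~P.~Gaiv\~ao and B.~Pires, \emph{Multi-dimensional piecewise contractions are asymptotically periodic}, arXiv:2405.08444.

\bibitem{G} F.~George, \emph{Locally contractive maps on perfect Polish ultrametric spaces}, arXiv:1502.03538.

\bibitem{JL} S.~Jain and C.~Liverani, \emph{Piecewise contractions}, arXiv:2404.02371.

\end{thebibliography}

\end{document}
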